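\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb T}
\newcommand{\Db}{\bar D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\prop}[1]{\par\medskip{\bf Proposition #1.}}
\newcommand{\pf}{\par\smallskip{\bf Proof:} }

\begin{document}

\begin{center}
{\Large\bf Classification of the Multivortex Solutions\\[1mm]
of the Complex Sine-Gordon Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
We determine all regular solutions of the complex Sine-Gordon equation on the
plane whose modulus tends to one at infinity. No symmetry, energy bound or rate
of convergence is assumed. The degree of such a solution is never zero, and in
every other degree the solutions correspond one-to-one to pairs consisting of a
constant phase and a probability measure of full support on the unit circle.
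Each solution is a ratio of two Toeplitz determinants, and its energy per unit
radius is quantized. We also show that every sufficiently large dilation of any
$n$ distinct points is exactly the zero set of a solution of degree $n$. The
results are applied to the associated Weierstrass system.

\medskip\noindent
PACS subject classifications. Primary 02.30Jr; Secondary 02.30Ik.

\sect{I. \: INTRODUCTION.}

The complex Sine-Gordon (CSG) equation arose in Pohlmeyer's reduction of a sigma
model and in the Lund-Regge theory of strings and vortices$^{1}$. On the
Euclidean plane it reads
\[
\Delta u+\frac{\bar u\,(u_x^2+u_y^2)}{1-|u|^2}+u(1-|u|^2)=0, \tag{1.1}
\]
and its energy in the disc $B_R$ of radius $R$ is
\[
E(R)=\int_{B_R}\Big(\frac{|\nabla u|^2}{1-|u|^2}+1-|u|^2\Big)dx\,dy. \tag{1.2}
\]
It serves as an integrable counterpart of the Ginzburg-Landau equation. We call
a smooth solution on the whole plane {\it regular} if $|u|\ne1$ everywhere. A
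{\it vortex solution} is a regular solution with $|u|\to1$ at infinity. Its
{\it degree} is its winding number on large circles.

Barashenkov and Pelinovsky$^{2}$ found the coaxial solutions
$A_n(r)e^{in\theta}$. Bracken, Goldstein and Grundland$^{3}$ studied solutions
of this form through Painlev\'e equations and linked (1.1) to a Weierstrass
system. The work closest to ours is that of Barashenkov, Shchesnovich and
Adams$^{4}$. By applying the B\"acklund transformation to solutions of the
Helmholtz equation they obtained noncoaxial multivortices with infinitely many
parameters. They gave an integral representation with a density on the circle,
verified regularity in degrees one and two, computed the energy, and found
examples containing antivortices. The individual vortices in their
configurations are confined to a finite part of the plane. All these papers
construct families of solutions. They do not decide whether others exist.

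Such completeness questions have been studied for related equations. For the
Ginzburg-Landau equation, finite potential energy is quantized and determines
the solution of degree one up to symmetries$^{5}$. It was shown only recently
that the condition $|u|\to1$ implies this finiteness$^{6}$. Liu and Wei$^{7}$
classified the solutions of finite Morse index of the real elliptic Sine-Gordon
equation. For the second complex Sine-Gordon equation, which is a different
model, explicit families are constructed in$^{8}$.

Here the question is settled for (1.1). Put $z=x+iy=re^{i\theta}$ and
$\zeta\cdot z=\re(\bar\zeta z)$. For a positive measure $\mu$ on the unit circle
$\T$ let
\[
u_n[\mu]=\frac{\det(m_{1+j-k})_{j,k=1}^n}{\det(m_{j-k})_{j,k=1}^n},
\qquad m_k(z)=\int_\T\zeta^k e^{\zeta\cdot z}\,d\mu(\zeta). \tag{1.3}
\]
Our main result, Proposition 10, states that up to a constant phase and complex
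conjugation the vortex solutions are precisely the functions $u_n[\mu]$ with
$n\ge1$ and $\operatorname{supp}\mu=\T$. Lebesgue measure gives the solutions
of$^{2}$, and regular positive densities give those of$^{4}$. Singular measures
are needed to complete the list. Measures with atoms also allow us to remove the
confinement of the zeros (Proposition 11).

The algebra behind (1.3) is known. Equations of this type belong to the
Ablowitz-Ladik hierarchy$^{9}$, whose flows are solved by exponential
deformations of a measure on the circle$^{10}$; for the coaxial case see
also$^{11}$. The principal new step is to prove that the condition $|u|\to1$ alone
forces the B\"acklund transformation to reach the vacuum in finitely many steps.

Section II shows that the B\"acklund transformation creates no singularities.
Section III derives the Lax pair from orthogonal polynomials, and Section IV
identifies the measures which give vortex solutions. The classification is
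proved in Section V. Section VI treats prescribed zeros and the Weierstrass
system.

\sect{II. \: THE WEIERSTRASS SYSTEM AND THE B\"ACKLUND CHAIN.}

Write $D=2\partial=\partial_x-i\partial_y$ and $\Db=2\bar\partial$. Plane vectors
are regarded as complex numbers. Thus $\nabla f=\Db f$ for real $f$, and a field
$F$ is a gradient exactly when $DF$ is real. The Weierstrass system of$^{3}$, with
the sign that corresponds to (1.1), is
\[
\begin{aligned}
\partial\psi_1&=Q_1\Big(\psi_1+\frac{\varphi_1}{2\psi_2\bar\varphi_2}\Big),&
\bar\partial\psi_2&=Q_1\psi_2,& Q_1&=|\psi_2|^2-|\psi_1|^2,\\
\bar\partial\varphi_1&=Q_2\Big(\varphi_1-\frac{\psi_1}{2\varphi_2\bar\psi_2}\Big),&
\partial\varphi_2&=Q_2\varphi_2,& Q_2&=|\varphi_2|^2-|\varphi_1|^2 .
\end{aligned}\tag{2.1}
\]
In terms of $u=\psi_1/\bar\psi_2$ and $v=\varphi_1/\bar\varphi_2$ it is equivalent
to
\[
Du=(1-|u|^2)v,\qquad \Db v=-(1-|v|^2)u, \tag{2.2}
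\]
\[
\bar\partial\psi_2=(1-|u|^2)|\psi_2|^2\psi_2,\qquad
\bar\partial\bar\varphi_2=(1-|v|^2)|\varphi_2|^2\bar\varphi_2 . \tag{2.3}
\]
For a function $u$ with $|u|\neq 1$ put
\[
\rho=1-|u|^2,\qquad a=Du/\rho,\qquad b=-\Db u/\rho .
\]
Then $\nabla\rho=\rho(\bar ub-\bar au)$. Differentiation shows that (1.1) is
equivalent to each of the equations
\[
\Db a=-(1-|a|^2)u,\qquad Db=(1-|b|^2)u. \tag{2.4}
\]
In particular $(u,a)$ solves (2.2). The maps $u\mapsto a$ and $u\mapsto b$ are
the B\"acklund transformations used in$^{2,4}$. To iterate them we need a
gradient bound in the spirit of Modica$^{12}$.

\prop{1} Every vortex solution satisfies $|u|<1$. If $u$ is regular and $|u|<1$,
then each of $a$, $b$ is either a constant of modulus one or a regular solution
of modulus less than one.

\pf Let $P=|a|^2-1$. From (2.2) we have $\Db a=uP$, $\Delta a=\rho aP+uDP$ and
$\bar aDa=DP-a\bar uP$. Inserting these into
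$\Delta P=2\re(\bar a\Delta a)+|Da|^2+|\Db a|^2$ gives, where $a\ne0$,
\[
\Delta P=2P(|a|^2-|u|^2)+2\re\Big(\frac ua DP\Big)+\frac{|\nabla P|^2}{|a|^2}.
\tag{2.5}
\]
Under either hypothesis $m=\max(0,\sup|u|^2-1)$ is finite. Where $W=P-m$ is
positive, (2.5) yields $\Delta W+2|\nabla W|\ge2W^2$. For $R\ge1$ the
Keller-Osserman barrier$^{13}$ $H=16R^3/(R^2-r^2)^2$ satisfies
$\Delta H+2|\nabla H|\le2H^2$ in $B_R$. So $W-H$ has no positive maximum in
$B_R$. Letting $R\to\infty$ we obtain $W\le0$.

Suppose that $u$ is a vortex solution with $m>0$. Then $|u|$ attains its maximum.
The pair $(\bar a,-\bar u)$ also solves (2.2), and (2.5) for this pair shows
that $|a|\ge|u|$ at the maximum point. Hence $W=0$ there. Near any zero of $W$,
(2.5) has the form $\Delta W+\beta\cdot\nabla W-2PW=2P(m+\rho)\ge0$ with bounded
$\beta$. The strong maximum principle gives $W\equiv0$, and so $\rho\equiv-m$.
This contradicts $\rho\to0$.

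Thus $m=0$, $|u|<1$ and $P\le0$. Near a zero of $P$, (2.5) is a homogeneous
linear equation for $P$ with bounded coefficients. Therefore $P<0$ everywhere or
$P\equiv0$. In the second case $a$ is holomorphic with constant modulus, hence
constant. In the first case (2.2) is the second equation (2.4) for the function
$a$, so $a$ solves (1.1). The statement for $b$ follows on replacing $u$ by
$\bar u$. QED

\medskip
A {\it chain} is a sequence of smooth functions $u_k$, $k\in\mathbb Z$, on the
plane such that
\[
Du_k=\rho_ku_{k-1},\qquad \Db u_k=-\rho_ku_{k+1},\qquad
\rho_k=1-|u_k|^2\ge0 . \tag{2.6}
\]
By Proposition 1 a vortex solution $u$ determines a chain with $u_{-1}=a$,
$u_0=u$, $u_1=b$. If the iteration reaches a constant of modulus one, we say that
the chain {\it terminates} on that side, and we repeat the constant from there
on. The chain of $\bar u$ is $(-1)^k\bar u_{-k}$.

\prop{2} If two chains agree at $z=0$ for $|k|<N$, then for these $k$
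\[
|u_k(z)-\tilde u_k(z)|\le 2\,\frac{(3|z|)^{N-|k|}}{(N-|k|)!}. \tag{2.7}
\]
In particular a chain is determined by its values at the origin.

\pf Along a ray $z=te$, $|e|=1$, we have
$du_k/dt=\frac12\rho_k(eu_{k-1}-\bar eu_{k+1})$. Hence
$d_j(t)=\max_{|k|\le j}|u_k-\tilde u_k|$ satisfies $d_j(t)\le3\int_0^td_{j+1}$
for $j<N$. Iterate, using $d_N\le2$. QED

\sect{III. \: ORTHOGONAL POLYNOMIALS AND THE LAX PAIR.}

Let $\mu$ be a probability measure on $\T$ and $d\mu_z=e^{\zeta\cdot z}d\mu$.
Denote by $\Phi_k(\lambda)$ the monic orthogonal polynomials of $\mu_z$, and set
\[
g_k=\int|\Phi_k|^2d\mu_z,\qquad
\Psi_k(\lambda)=(-\lambda)^k\,\overline{\Phi_k(1/\bar\lambda)},\qquad
u_k=(-1)^k\Phi_k(0).
\]
We use the following classical facts$^{14}$. By Heine's formula $u_k$ is the
function $u_k[\mu]$ of (1.3). The denominator in (1.3) is positive, and the
numerator is
\[
A_k[\mu]=\frac1{k!}\int\zeta_1\cdots\zeta_k\prod_{j<l}|\zeta_j-\zeta_l|^2\,
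d\mu_z(\zeta_1)\cdots d\mu_z(\zeta_k). \tag{3.1}
\]
The zeros of $\Phi_k$ lie in the open unit disc. Hence $|u_k|<1$ for $k\ge1$, and
$|\Psi_k|\le|\Phi_k|$ for $|\lambda|\ge1$, with equality on $\T$. The Szeg\H{o}
recurrence and its inverse are
\[
\Phi_k=\lambda\Phi_{k-1}-u_k\Psi_{k-1},\qquad
\Psi_k=\lambda\bar u_k\Phi_{k-1}-\Psi_{k-1},\qquad g_k=\rho_kg_{k-1}, \tag{3.2}
\]
\[
\lambda\rho_k\Phi_{k-1}=\Phi_k-u_k\Psi_k,\qquad
\rho_k\Psi_{k-1}=\bar u_k\Phi_k-\Psi_k . \tag{3.3}
\]
If the support of $\mu$ has $N<\infty$ points, these statements hold for $k<N$.
The recurrence then ends with the polynomial $\Phi_N$ which vanishes on the
support, and $u_N$ is a constant of modulus one. Finally, Verblunsky's theorem
states that $\mu\mapsto(u_k(0))_{k\ge1}$ is a bijection onto the set of sequences
which either stay in the open unit disc or end at their first term on $\T$.

The next statement is a form of the known evolution under Schur flows$^{10}$. We
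include the proof to fix the signs.

\prop{3} The functions $u_k[\mu]$, continued by $u_k=1$ for $k\le0$, form a chain.
Moreover
\[
\begin{aligned}
D\Phi_k&=-\rho_k\Phi_{k-1},& \Db\Phi_k&=\rho_ku_{k+1}\Psi_{k-1},\\
D\Psi_k&=-\lambda\rho_k\bar u_{k+1}\Phi_{k-1},& \Db\Psi_k&=\lambda\rho_k\Psi_{k-1},
\end{aligned}\tag{3.4}
\]
\[
\nabla\ln g_k=\frac1{g_k}\int\zeta\,|\Phi_k|^2d\mu_z=\bar u_ku_{k+1}. \tag{3.5}
\]

\pf Differentiate the orthogonality relations. This shows that $-D\Phi_k$ and
$-\Db\Phi_k$ are the orthogonal projections of $\bar\zeta\Phi_k$ and
$\zeta\Phi_k$ onto the polynomials of degree less than $k$. For such a polynomial
$f$ we have $\langle\Phi_k,\zeta f\rangle=\rho_k\langle\Phi_{k-1},f\rangle$, which
gives $D\Phi_k$. By (3.2) and (3.3),
\[
\zeta\Phi_k=\Phi_{k+1}+u_{k+1}(\bar u_k\Phi_k-\rho_k\Psi_{k-1}).
\]
This gives $\Db\Phi_k$ and the second equality in (3.5). The first holds because
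the derivatives of $\Phi_k$ are orthogonal to $\Phi_k$. The equations for
$\Psi_k$ follow from its definition. At $\lambda=0$ the first line of (3.4) is
(2.6). QED

\sect{IV. \: MULTIVORTEX SOLUTIONS GENERATED BY MEASURES.}

Define the {\it growth rate} of a function $\chi$ as
$\liminf_{r\to\infty}r^{-1}\ln\max_{|z|=r}|\chi|$. We shall use the linear system
\[
\Db\chi_1=-u\chi_2,\qquad D\chi_2=-\bar u\chi_1, \tag{4.1}
\]
which is the zero mode problem of Jackiw and Rossi$^{15}$. If
$\nabla q=\bar au$, then by (2.4) it has the solution $\chi=e^{-q}(1,\bar a)$.

\prop{4} Let $u$ be a vortex solution. Every solution of (4.1) with growth rate
less than one is $O(e^{-\gamma r})$ for all $\gamma<1$. These solutions form a
space of finite dimension.

\pf We have $\Delta\chi_1=|u|^2\chi_1-\rho a\chi_2$ and
$\Delta\chi_2=|u|^2\chi_2-\rho\bar a\chi_1$. Hence $|\Delta\chi|\le|\chi|$, and
$\Delta|\chi|\ge(1-2\rho)|\chi|$ where $\chi\ne0$. Take $\gamma\in(0,1)$ larger
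than the growth rate, and $R$ such that $1-2\rho>\gamma^2$ for $r\ge R$. The
maximum principle on a sequence of annuli gives, for every $\epsilon>0$,
\[
|\chi|\le e^{-\gamma(r-R)}\max_{|z|=R}|\chi|+\epsilon I_0(\gamma r),\qquad r\ge R,
\]
where $I_0$ is the modified Bessel function. This proves the decay. For a
decaying solution, $|\chi|$ attains its maximum in a fixed disc outside which
$\rho<1/2$. By interior elliptic estimates the unit ball of this space in the
supremum norm is precompact, so the dimension is finite. QED

\prop{5} Let $n\ge1$ and let the support of $\mu$ have more than $n$ points. Then
$u_n[\mu]$ is a vortex solution if and only if $\operatorname{supp}\mu=\T$. In
that case $u_n-e^{in\theta}\to0$ uniformly at infinity, and
\[
\lim_{R\to\infty}\int_{|z|=R}\rho_n\,ds=2\pi n,\qquad
\lim_{R\to\infty}\frac{E(R)}{R}=4\pi n. \tag{4.2}
\]

\pf Let $\mu$ have full support. Write $z=r\omega$, so that
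$\zeta\cdot z=r(1-\frac12|\zeta-\omega|^2)$. Fix $k$ and $\delta>0$. All norms on
polynomials $f$ of degree at most $k$ are equivalent, so
$\int_{|\zeta-\omega|<\delta/2}|f|^2d\mu\ge c\max_\T|f|^2$. The constant can be
taken independent of $\omega$, since every such arc contains one of finitely many
fixed arcs. Therefore
\[
\int_{|\zeta-\omega|\ge\delta}|f|^2d\mu_z\le Ce^{-3r\delta^2/8}\int|f|^2d\mu_z .
\tag{4.3}
\]
By (3.5), $\bar u_ku_{k+1}-\omega\to0$ uniformly. Since $u_0=1$, induction gives
$u_k-\omega^k\to0$. Along the circle $|z|=R$, (2.6) gives
\[
|u_n|^2\,\frac{d\arg u_n}{ds}
=\tfrac12\rho_n\,\omega\cdot(\bar u_{n-1}u_n+\bar u_nu_{n+1})=\rho_n(1+o(1)).
\]
This proves the first limit. The second follows because the integrand of (1.2) is
$\rho_n(1+\frac12|u_{n-1}|^2+\frac12|u_{n+1}|^2)$.

Conversely, let $u_n$ be a vortex solution. Choose $n+1$ disjoint closed arcs of
positive measure. For small $\delta$, each set $\{|\zeta+\omega|<\delta\}$ meets
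at most one of them. On the union of the other $n$ arcs, $\int|f|^2d\mu\ge c>0$
for all monic $f$ of degree $n-1$. Hence $g_{n-1}\ge ce^{-r(1-\delta^2/2)}$.
Proposition 4, applied to $g_{n-1}^{-1}(1,\bar u_{n-1})$, now shows that
$g_{n-1}\ge c_\gamma e^{\gamma r}$ for all $\gamma<1$. But
$g_{n-1}\le g_0\le\max_{\zeta\in\operatorname{supp}\mu}e^{\zeta\cdot z}$, so every
$\omega$ belongs to the support. QED

\sect{V. \: TERMINATION OF THE CHAIN AND CLASSIFICATION.}

Up to the end of Proposition 9 we suppose that $u$ is a vortex solution with
$|u_k|<1$ for all $k\in\mathbb Z$, and we seek a contradiction. We first show that
a potential attached to $u$ must be nearly linear on large scales. A family of
conservation laws will then exclude this behavior.

By (2.6), $D(\bar u_ku_{k+1})=\rho_{k+1}-\rho_k$ is real. So there are real
functions $p,q$ with
\[
\nabla p=\bar ub,\qquad\nabla q=\bar au,\qquad p-q=\ln\rho . \tag{5.1}
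\]
For a unit vector $e$ put
$h_k=\frac12\rho_k(1-\re(\bar e^2\bar u_{k-1}u_{k+1}))\in[0,\rho_k]$. One more
differentiation gives
\[
\partial_e^2p=h_1-h_0\ge-\rho,\qquad\partial_e^2q=h_0-h_{-1}\le\rho. \tag{5.2}
\]

Let $\mu^N$ be the measure with $u_k[\mu^N](0)=u_{k-N}(0)$ for $k\ge1$. Lower all
indices of its chain, polynomials and norms by $N$, and call the result the $N$th
{\it approximant}. By Proposition 2 the approximants converge locally uniformly to
the chain of $u$. For an approximant we take $p=\ln g_0$ and $q=\ln g_{-1}$, in
agreement with (5.1).

\prop{6} As $r\to\infty$, $\min_{|z|=r}q=-r+o(r)$ and $\max_{|z|=r}p=r+o(r)$.

\pf Replacing $u$ by $\bar u$ replaces $q$ by $-p$, so we treat only $q$. Since
$|\nabla q|\le1$, failure of the statement means that $e^{-q}$ has growth rate less
than one. Then $e^{-q}$ is bounded by Proposition 4.

Fix $\lambda$ with $|\lambda|\ge3$. For an approximant, (3.2) gives
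$|\Phi_k|\ge2|\Phi_{k-1}|$, and then (3.4) gives
$|\partial_e\Phi_{-1}|\le\frac12|\Phi_{-1}|$. Divide all $\Phi_k(\lambda)$ and
$\Psi_k(\lambda)$ by the value of $\Phi_{-1}(\lambda)$ at $z=0$. For $k\le-1$ they
are then bounded by $e^{|z|/2}$, and (3.4) bounds their derivatives. A subsequence
converges to a solution $V_k(\lambda)=(\Phi_k,\Psi_k)$, $k\le-1$, of the linear
equations (3.2)--(3.4) for the chain of $u$, with $\Phi_{-1}=1$ at the origin. By
(3.3) and (3.4), $e^{-q}V_{-1}(\lambda)$ solves (4.1). Its growth rate is at most
$1/2$.

By Proposition 4 there is a relation $\sum_{j=1}^dc_jV_k(\lambda_j)\equiv0$ with
$k=-1$, distinct $\lambda_j$ and nonzero constants $c_j$. From such a relation,
(3.4) gives $\sum c_j\Phi_{k-1}=\sum c_j\lambda_j\Psi_{k-1}=0$, and (3.3) gives
$\sum c_j\lambda_j\Phi_{k-1}=\sum c_j\Psi_{k-1}=0$. Here we used $\rho_k>0$. Hence
$\sum c_j(\lambda_j-\lambda_d)V_{k-1}(\lambda_j)\equiv0$, a relation with one term
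fewer. After $d-1$ steps some $V_k(\lambda_1)$ vanishes. By (3.2) so does
$V_{-1}(\lambda_1)$, contrary to the normalization. QED

\prop{7} (i) At infinity, $\nabla p-\nabla q\to0$ and $|\nabla p|\to1$.

(ii) Fix $\Lambda>0$ and put $L=\Lambda\ln(1/\rho(z))$. As $z\to\infty$ we have
$L=o(|z|)$, and on the disc $B(z,2L)$ we have $\rho\ge\rho(z)^2$ and
$\nabla p=\nabla p(z)+o(1)$ uniformly.

(iii) Every sequence $R_j\to\infty$ has a subsequence along which
$p(R_jz)/R_j\to\xi\cdot z$ locally uniformly and $(\nabla p)(R_jz)\to\xi$ in
$L^1_{\rm loc}$, for some $\xi\in\T$.

\pf Consider a line on which $\rho\le\epsilon$. By (5.2) the restriction $f$ of
$\ln\rho$ satisfies $f''\ge-2e^f$. So $f'^2+4e^f$ does not decrease while $f'>0$.
If $f'>2\sqrt\epsilon$ at one point, then $f'$ stays above a positive constant from
there on, which is impossible. By symmetry $|f'|\le2\sqrt\epsilon$. Apply this to
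the two lines through $z$ at angles $\pm\pi/4$ to the radius. We obtain
$\nabla p-\nabla q=\nabla\ln\rho\to0$.

Consequently $L=o(|z|)$, and $\rho(z)^2\le\rho\le\rho(z)^{1/2}$ on $B(z,3L)$ for
large $|z|$. By (5.2) the function
\[
w\mapsto p(z+w)-p(z)-\nabla p(z)\cdot w+\tfrac12\rho(z)^{1/2}|w|^2
\]
is convex and nonnegative for $|w|\le3L$. It is $o(L)$ there, by the upper bound
for $\partial_e^2q$, because $\nabla(p-q)\to0$ and $L\rho(z)^{1/2}\to0$. Hence its
gradient is $o(1)$ for $|w|\le2L$. This proves (ii). In particular the integral of
$\Delta p=\rho_1-\rho$ over $B(z,1)$ tends to zero. Since $\rho_1$ is nonnegative
and Lipschitz, $\rho_1\to0$, and $|\nabla p|=|ub|\to1$.

Let $p_\infty$ be a locally uniform limit of $p(R_jz)/R_j$. It is 1-Lipschitz.
Since $p-q=o(|z|)$, Proposition 6 shows that it takes the values $r$ and $-r$ on
each circle $|z|=r$. The corresponding points must be antipodal, say $\pm z_r$.
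Thus $r-|z-z_r|\le p_\infty(z)\le-r+|z+z_r|$. Letting $r\to\infty$ with
$z_r/r\to\xi$ gives $p_\infty=\xi\cdot z$. The gradients converge weakly to $\xi$
and have length at most $|\xi|$, so they converge strongly. QED

\medskip
We now construct the conservation laws. Until the end of Proposition 8 all
quantities refer to an approximant, and constants do not depend on $N$. For
$\lambda\in\T$ put
\[
X=e^{\lambda\cdot z}\frac{|\Phi_0|^2}{g_0},\qquad
Y=e^{\lambda\cdot z}\frac{|\Phi_{-1}|^2}{g_{-1}},\qquad
S=X+Y,\qquad d\sigma_z=S\,d\mu .
\]
The measure $\sigma_z$ has mass 2. By (3.5) its first moment is
$\nabla p+\nabla q$, so
\[
\int|\lambda-\nabla p|^2d\sigma_z=2-2\nabla p\cdot\nabla q. \tag{5.3}
\]
Let $s=\Psi_{-1}/\Phi_{-1}$, so that $\lambda-us=\Phi_0/\Phi_{-1}$. Equations (3.3)
and (3.4) give $|\nabla\ln|\Phi_0|^2|\le2\rho|\Phi_{-1}/\Phi_0|$ and
$\nabla\ln Y+\lambda-\nabla q=(\lambda-us)(1+\bar a\bar s)$. Hence
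\[
|\nabla\ln X-(\lambda-\nabla p)|\le2\sqrt{\rho Y/X},\qquad
|\nabla\ln Y+(\lambda-\nabla q)|\le2\sqrt{\rho X/Y}. \tag{5.4}
\]
In particular $|\nabla\ln S|\le4$.

The field $G=e^{\lambda\cdot z}\Phi_0\bar\Phi_{-1}/g_{-1}$ satisfies
\[
|G|\le S,\qquad2\lambda\cdot G=\rho S,\qquad DG=\rho(X-Y). \tag{5.5}
\]
The second relation follows from $|\Phi_0-\lambda\Phi_{-1}|=|u\Phi_{-1}|$. The third
follows from
\[
D(e^{\lambda\cdot z}\Phi_0)=e^{\lambda\cdot z}(\bar\lambda\Phi_0-\rho\Phi_{-1}),\qquad
D(\bar\Phi_{-1}/g_{-1})=(\bar\Phi_0-\bar\lambda\bar\Phi_{-1})/g_{-1}.
\]
Let $K(\lambda,\lambda')=\sum_{k<0}\Phi_k(\lambda)\overline{\Phi_k(\lambda')}/g_k$ be
the reproducing kernel. It reproduces the polynomial
$\lambda'K(\lambda',\lambda)-\Phi_0(\lambda')\overline{\Phi_{-1}(\lambda)}/g_{-1}$ in
$\lambda'$, and therefore
\[
G=e^{\lambda\cdot z}\int(\lambda-\lambda')|K|^2d\mu_z(\lambda'). \tag{5.6}
\]
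For an arc $A$ we conclude, using antisymmetry on $A\times A$, that
\[
J_A(z)=\int_AG\,d\mu=\int_A\int_{A^c}(\lambda-\lambda')|K|^2\,
d\mu_z(\lambda')\,d\mu_z(\lambda) \tag{5.7}
\]
is a gradient field with $|J_A|\le\sigma_z(A)$. If $e_A$ is the midpoint of $A$,
then $e_A\cdot(\lambda-\lambda')\ge0$ in (5.7).

The measure $d\kappa_z=|\lambda-\lambda'|^2|K|^2d\mu_z\,d\mu_z$ on $\T\times\T$
satisfies
\[
\kappa_z\le\sigma_z\otimes\sigma_z,\qquad
\kappa_z(A\times A^c)\ge\tfrac12\rho\,\sigma_z(A)\sigma_z(A^c). \tag{5.8}
\]
Indeed, with primes denoting values at $\lambda'$, the Christoffel-Darboux
formula$^{14}$ and (3.3) give
\[
g_0(1-\lambda\bar\lambda')K=\Psi_0\bar\Psi_0'-\Phi_0\bar\Phi_0'
=-\rho\,(\bar\lambda'\Phi_0\bar\Phi_{-1}'+\Psi_{-1}\bar\Psi_0').
\]
The last expression and Cauchy's inequality yield the first bound. The middle
expression has modulus $2|\det(w,w')|$, where $w=\lambda^{-N/2}\Phi_0$ is viewed as
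a vector in $\mathbb R^2$. So $\kappa_z(A\times A')$ is a fixed multiple of the
polarized determinant of the positive semidefinite matrices $\int_Aww^Td\mu_z$ and
$\int_{A'}ww^Td\mu_z$. The determinant is a Lorentzian form on symmetric
$2\times2$ matrices, and the reversed Cauchy inequality gives
\[
\kappa_z(A\times A^c)^2\ge\kappa_z(A\times A)\,\kappa_z(A^c\times A^c).
\]
Also $\kappa_z(A\times\T)=\rho\sigma_z(A)$ by (5.5) and (5.6), since
$|\lambda-\lambda'|^2=2\lambda\cdot(\lambda-\lambda')$. Eliminating
$\kappa_z(A\times A)$ and $\kappa_z(A^c\times A^c)$ gives the second bound.

Choose three division points $\alpha_1,\alpha_2,\alpha_3$ on $\T$ in
counterclockwise order. Put $\Gamma_l=[\alpha_l,\alpha_{l+1})$ and
$J_l=J_{\Gamma_l}$, with indices modulo 3. Let $\nu_z$ be the measure
$\kappa_z/|\lambda-\lambda'|$ restricted to pairs lying in different arcs, and let
$M(z)$ be its mass. Then
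\[
|J_l|\le M,\qquad
\tfrac14\rho\,\sigma_z(\Gamma_l)\sigma_z(\Gamma_l^c)\le M
\le C\sum_ke_{\Gamma_k}\cdot J_k\le C'. \tag{5.9}
\]
Only the bound of $M$ by the sum needs comment. Let $\lambda\ne\lambda'$ lie in the
closures of $\Gamma_k$ and $\Gamma_l$, $k\ne l$. The numbers
$e_{\Gamma_k}\cdot(\lambda-\lambda')$ and $e_{\Gamma_l}\cdot(\lambda'-\lambda)$ are
nonnegative. They cannot both vanish, since the arcs share only one endpoint, and
near that endpoint they are comparable to $|\lambda-\lambda'|$. Their sum is thus at
least $c|\lambda-\lambda'|$.

The next estimate says that the currents $J_l$ are carried by spectral values close
to $\nabla p$.

\prop{8} Fix the division points and a small $\delta>0$. At a point $z$ put
$\epsilon=\rho(z)$, $\xi_0=\nabla p(z)$, $L=5\delta^{-1}\ln(1/\epsilon)$ and
$B=B(z,L+1)$. Suppose that $\sigma_z\{|\lambda-\xi_0|>\delta/10\}\le1/6$, and that
on $B$
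\[
|\nabla p-\xi_0|,\ |\nabla q-\xi_0|,\ \sqrt\rho\ \le\delta/40,\qquad
\rho\ge\epsilon^2 .
\]
Then, with $dz'$ denoting area,
\[
\nu_z\{\max(|\lambda-\xi_0|,|\lambda'-\xi_0|)\ge2\delta\}
\le C_\delta\,\epsilon^{1/4}\int e^{-\delta|z-z'|/10}M(z')\,dz'. \tag{5.10}
\]

\pf Let $F=\{|\lambda-\xi_0|\ge\delta\}$. For $\lambda\in F$ let $e$ be the direction
of $\lambda-\xi_0$. By (5.4), in $B$ we have $\partial_e\ln X\ge4\delta/5$ where
$X\ge Y$, and $\partial_e\ln Y\le-4\delta/5$ where $Y\ge X$. If $X\ge Y$ at $z$, this
inequality therefore persists along the segment to $z+Le$, and $X$ grows on it by a
factor of at least $\epsilon^{-4}$. If $Y\ge X$ at $z$, the same holds for $Y$ along
the segment to $z-Le$. Since $|\nabla\ln S|\le4$,
\[
S(z)\le C\epsilon^4\int_BS(z')\,dz',\qquad\lambda\in F. \tag{5.11}
\]

Let $\Gamma$ be an arc $\Gamma_l$ with $\sigma_z(\Gamma)\ge2/3$. Its part within
$\delta/10$ of $\xi_0$ has mass at least $1/2$. For $\lambda$ in this part, (5.4)
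gives $|\nabla\ln S|\le\delta/5$ in $B$. Hence $\sigma_{z'}(\Gamma)\ge c\epsilon$ for
$z'\in B$, and by (5.9), $\sigma_{z'}(\Gamma^c)\le C\epsilon^{-3}M(z')$. Together
with (5.11) and $|\nabla\ln S|\le4$ this yields
\[
\sigma_z(F\setminus\Gamma)\le C\epsilon\int_BM,\qquad
\sigma_z(F)\le C\epsilon^4L^2,\qquad
\sigma_z(\Gamma^c)\le C\epsilon^{-3}\int_BM. \tag{5.12}
\]

A pair counted in (5.10) has a member in $F$ and a member outside $\Gamma$. By (5.8),
the pairs with $|\lambda-\lambda'|>\delta/8$ contribute at most
$C[\sigma_z(F\setminus\Gamma)+\sigma_z(F)\sigma_z(\Gamma^c)]$. Every other pair
straddles a division point $\alpha$ with $|\alpha-\xi_0|\ge15\delta/8$. Take an arc
$\Gamma_l\ne\Gamma$ adjacent to $\alpha$, and let $A$ be its subarc of length
$\delta/2$ at that end. Then $A\subset F\setminus\Gamma$. Exactly one member of the
pair, say $\lambda$, lies in $A$, and
$e_A\cdot(\lambda-\lambda')\ge c|\lambda-\lambda'|$. By (5.7) these pairs contribute at
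most $Ce_A\cdot J_A\le C\sigma_z(F\setminus\Gamma)$.

By (5.12) the total is at most $C\epsilon^{3/4}\int_BM$. Finally,
$\epsilon^{1/2}\le Ce^{-\delta|z-z'|/10}$ on $B$. QED

\prop{9} The chain of a vortex solution terminates on at least one side.

\pf We derive the contradiction announced above. Write $M(U)=\int_UM$. We pass to
subsequences without changing notation.

{\it Step 1. Choice of a large scale.} The measures $\sigma_0$ of the approximants
converge weakly to a measure of mass 2 whose first moment has modulus at most
$2|u(0)|<2$. Its support thus contains two points. Choose two disjoint triples of
division points, each placing these two points in the interiors of different arcs.
Let $M'$, $M''$ be the corresponding densities. By (5.9) and $|\nabla\ln S|\le4$, they
are bounded above everywhere and bounded below by a positive constant on $B_1$,
uniformly along the subsequence.

For each $j$ take an approximant whose $\nabla p$, $\nabla q$ and $\ln\rho$ differ
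from those of $u$ by at most $1/j$ on $|z|\le j^6$. Let $R_j$ maximize
$R^{-5}M'(B_R)M''(B_R)$ over $R\ge j$. The two bounds give $R_j\le Cj^5$. Let $\xi$ be
the vector given by Proposition 7(iii) for this sequence. Keep a triple which does not
contain $\xi$, and call its density $M$. Maximality implies
\[
M(B_{tR_j})\le t^5M(B_{R_j}),\qquad t\ge1. \tag{5.13}
\]

{\it Step 2. Choice of a center and a second scale.} By Proposition 7(iii) there are
$t_j\to\infty$ such that $R_j^{-2}\int_{|z|\le(t_j+1)R_j}|\nabla p-\xi|\to0$. The
Hardy-Littlewood maximal inequality provides points $z_j$ with
$R_j/2\le|z_j|\le R_j$ such that the mean of $|\nabla p-\xi|$ over $B(z_j,\ell)$
tends to zero uniformly in $0<\ell\le t_jR_j$.

Let $\ell_j$ maximize $\ell^{-6}M(B(z_j,\ell))$ over $\ell\ge1$. For $\ell\ge R_j$,
(5.13) gives $M(B(z_j,\ell))\le(2\ell/R_j)^5M(B(z_j,2R_j))$. So the maximum exists,
$\ell_j\le2^{11}R_j$, and
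\[
M(B(z_j,t\ell_j))\le t^6M(B(z_j,\ell_j))\qquad\text{whenever }t\ell_j\ge1. \tag{5.14}
\]
In the variable $w=(z-z_j)/\ell_j$, the functions $p_j=(p(z)-p(z_j))/\ell_j$ of the
approximants tend to $\xi\cdot w$ locally uniformly, by the choice of $z_j$.

{\it Step 3. The limit measure.} Transport $\nu_z\,dz/M(B(z_j,\ell_j))$ by the map
\[
(z,\lambda,\lambda')\mapsto(w,\lambda,\lambda',\nabla p(z)).
\]
By (5.14) these measures converge weakly on compact sets to a measure $\Pi$. Its
marginal $m$ in $w$ gives mass at least one to the closed unit disc. The currents
$J_l$, rescaled in the same way, converge to curl-free vector measures. A curl-free
measure in the plane has no atoms, as one sees by shrinking a test function to a
point. By (5.9), $m$ has no atoms either.

Fix $\delta$ and $0<\eta<1/4$. By Proposition 7 and (5.3), Proposition 8 applies for
large $j$ at all points with $\eta R_j\le|z|\le j^6/2$, and $\rho\to0$ uniformly
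there. Integrate (5.10) over those of these points which lie in a fixed disc
$|w|\le t$. By (5.14) the result is $o(M(B(z_j,\ell_j)))$. In the variable $w$, the
omitted disc $|z|<\eta R_j$ either escapes to infinity or converges to a disc of
radius $O(\eta)$ about a fixed point. Let $\eta\to0$, using that $m$ has no atoms, and
then let $\delta\to0$. We find that the last three coordinates coincide $\Pi$-almost
everywhere. Since $\lambda$ and $\lambda'$ came from different arcs, their common value
is a division point. Write $m=f_1+f_2+f_3$, where $f_l$ is the part carried by the value
$\alpha_l$.

{\it Step 4. The conservation laws in the limit.} On $\Gamma_l\times\Gamma_l^c$ the
unit vector $(\lambda-\lambda')/|\lambda-\lambda'|$ tends to $i\alpha_l$ at
$(\alpha_l,\alpha_l)$ and to $-i\alpha_{l+1}$ at $(\alpha_{l+1},\alpha_{l+1})$. So the
rescaled divergence-free fields $-iJ_l$ converge to $\alpha_lf_l-\alpha_{l+1}f_{l+1}$,
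and
\[
\operatorname{div}(\alpha_lf_l-\alpha_{l+1}f_{l+1})=0. \tag{5.15}
\]
As in the div-curl lemma$^{16}$, test the rescaled field $-iJ_l$ against
$\nabla[\phi\,(p_j-\xi\cdot w)]$ with $\phi\in C_c^\infty$. The term containing
$\nabla\phi$ tends to zero. In the other term $\nabla p_j$ takes the limiting value
$\alpha_l$ on the part $f_l$. Hence
\[
(1-\xi\cdot\alpha_l)f_l=(1-\xi\cdot\alpha_{l+1})f_{l+1}.
\]
Call this common measure $f$, and put $\beta_l=\alpha_l/(1-\xi\cdot\alpha_l)$. Then
(5.15) reads $(\beta_l-\beta_{l+1})\cdot\nabla f=0$. The $\beta_l$ are three distinct
points of a parabola, so they are not collinear. Thus $\nabla f=0$, and $m$ is a
constant multiple of area. In particular $m\{|w|<1/2\}\ge1/4$.

If $\ell_j\ge2$ for infinitely many $j$, this contradicts (5.14) with $t=1/2$. Otherwise
the $\ell_j$ are bounded. Since $\nabla p$ is uniformly Lipschitz by (5.2), we then have
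$\nabla p_j\to\xi$ locally uniformly. The last coordinate therefore equals $\xi$ on the
support of $\Pi$. But $\xi$ is not a division point, so $\Pi=0$, again a contradiction.
QED

\medskip
We can now state the main result.

\prop{10} Let $u$ be a vortex solution of (1.1) of degree $n$. Then $n\ne0$. There are a
unique $c\in\T$ and a unique probability measure $\mu$ with
$\operatorname{supp}\mu=\T$ such that
\[
u=c\,u_n[\mu]\quad(n>0),\qquad u=c\,\overline{u_{-n}[\mu]}\quad(n<0). \tag{5.16}
\]
Conversely, every such pair $(c,\mu)$ gives a vortex solution of degree $n$. Every vortex
solution satisfies $u-ce^{in\theta}\to0$ at infinity and
\[
\lim_{R\to\infty}\int_{|z|=R}(1-|u|^2)\,ds=2\pi|n|,\qquad
\lim_{R\to\infty}\frac{E(R)}R=4\pi|n| .
\]

\pf By Proposition 9, after conjugating $u$ if necessary, there is a least $d\ge1$ for
which $u_{-d}$ is a constant $c\in\T$. By Verblunsky's theorem there is a probability
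measure $\mu$ whose chain agrees at $z=0$ with the chain $\bar c\,u_{k-d}$. Its support has
more than $d$ points. Proposition 2 gives $u=c\,u_d[\mu]$. Proposition 5 shows that $\mu$
has full support and that $d$ is the degree. It also gives the converse and the limits.
Finally, $u$ determines its chain, the end of the chain determines $c$, and the values at
the origin determine $\mu$. QED

\sect{VI. \: PRESCRIBED ZEROS AND SOLUTIONS OF THE WEIERSTRASS SYSTEM.}

A heavy atom of $\mu$ pulls one zero far away from the others. With $n$ atoms all the zeros
can be placed at will, and no further zeros appear.

\prop{11} Let $z_1,\dots,z_n$ be distinct points. For every sufficiently large $R$ there is
a vortex solution of degree $n$ whose zeros are exactly $Rz_1,\dots,Rz_n$. Each zero is
nondegenerate and has index $+1$.

\pf Equation (1.1) is invariant under Euclidean motions. Rotate and number the points so
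that their real parts increase strictly and their imaginary parts are distinct. Then
translate them by a large real number $L$, and write $z_j=r_j\omega_j$. The $\omega_j$ are
distinct, and $|\arg\omega_j|<\gamma$ with $\gamma=O(1/L)$. On the arc
$\Sigma=\{|\arg\omega|\le2\gamma\}$ the functions
\[
t_j(\omega)=\frac{2r_j}{1+\omega\cdot\omega_j}=\re z_j+O(1/L)
\]
satisfy $t_1<\dots<t_n$. Fix such an $L$. These properties, and the estimates below, hold
uniformly for configurations in a small closed ball about $(z_1,\dots,z_n)$.

Take a smooth positive density $w$ on $\T$, put $\lambda_j=-\omega_j$, and let
\[
\mu=w\,d\theta+\sum_je^{2Rr_j}\delta_{\lambda_j}. \tag{6.1}
\]
Normalizing $\mu$ does not change $u_n[\mu]$, which is a vortex solution of degree $n$.
Expand (3.1) according to the set $J$ of occupied atoms. This gives $A_n[\mu]=\sum_JT_J$
with
\[
T_J=\prod_{j<l\in J}|\lambda_j-\lambda_l|^2
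\prod_{j\in J}\big(\lambda_je^{2Rr_j+\lambda_j\cdot z}\big)\,A_{n-|J|}[w_Jd\theta],\qquad
w_J=w\prod_{j\in J}|\zeta-\lambda_j|^2 .
\]
We always have $|A_k[w_Jd\theta]|\le Ce^{kr}$. For $z=r\omega$ with $\omega\in\Sigma$,
substitute $\zeta_l=\omega e^{is_l}$ in (3.1). Laplace's method gives
\[
A_k[w_Jd\theta]=c_k\,(\omega w_J(\omega))^ke^{kr}r^{-k^2/2}(1+o(1)),\qquad c_k>0. \tag{6.2}
\]
The error stays $o(1)$ under $\partial_\theta$ and $r\partial_r$, by the same method applied
to the differentiated integrals. Put $z=Rt\omega$ and
$E_j=2r_j-t(1+\omega\cdot\omega_j)$. The exponential factor of $T_J$ is then
$\exp(nRt+R\sum_{j\in J}E_j)$. Let $t_0=\frac12\min r_j$, let $R$ be large, and consider four
regions.

(a) If $t\le t_0$, then $E_j\ge r_j$ for all $j$. The term with all atoms occupied dominates,
so there is no zero.

(b) Let $t\ge t_0$ and $\omega\notin\Sigma$. By (4.3) for $w\,d\theta$, the measure
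$|\Phi_n|^2\mu_z/g_n$ concentrates near the points $\omega,\lambda_1,\dots,\lambda_n$. These
lie in an arc of length at most $\pi-\gamma$. Its mean $\bar u_nu_{n+1}$ is therefore not
zero.

(c) Let $t\ge t_0$, $\omega\in\Sigma$ and $|t-t_j(\omega)|\ge\eta$ for all $j$, where $\eta$ is
small and fixed. By (6.2) the term with $J=\{j:E_j>0\}$ dominates, so there is no zero.

(d) Let $\omega\in\Sigma$ and $|t-t_j(\omega)|\le\eta$, and put $J=\{j+1,\dots,n\}$. Among the
terms without the atom $j$, all others are exponentially small relative to $T_J$. Among those
with it, the same holds relative to $T_{J\cup\{j\}}$. By (6.2),
$A_n=T_J(1+o(1))(1-e^H)$, where
\[
(R^{-1}\re H,\ \operatorname{Im}H)\longrightarrow(E_j,\ \arg\omega_j-\theta)
\]
in $C^1$ with respect to $(t,\theta)$. The limit map has the single zero $t\omega=z_j$, and its
Jacobian there is positive. So $u_n$ has exactly one zero $RZ_j$ in this region. It is
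nondegenerate, its index is $+1$, and $Z_j\to z_j$.

The map from the configuration used in (6.1) to $(Z_1,\dots,Z_n)$ is continuous on our closed
ball and tends uniformly to the identity as $R\to\infty$. By Brouwer's theorem its image contains
the center of the ball for all large $R$. QED

\medskip
Two densities $w$ which are not proportional give different solutions, by Proposition 10. Thus
the zeros do not determine a vortex solution, even up to a phase.

\prop{12} Let $\psi_i$, $\varphi_i$ be a smooth solution of (2.1) on the plane with
$Q_1\psi_2\varphi_2\ne0$ and $|\psi_1/\psi_2|\to1$ at infinity. Then
\[
(\psi_1/\bar\psi_2,\ \varphi_1/\bar\varphi_2)=c\,(u_n,u_{n-1})
\quad\text{or}\quad c\,(\bar u_n,-\bar u_{n+1}), \tag{6.3}
\]
where $u_k=u_k[\mu]$, $n\ge1$, $c\in\T$ and $\operatorname{supp}\mu=\T$. Conversely, each pair
(6.3) comes from a smooth solution of (2.1) on any given disc.

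\pf The first statement follows from (2.2), (2.6) and Proposition 10. For the second we solve
(2.3) on $B_R$. The function $\psi_2=\epsilon e^f$ solves the first equation if
\[
f(z)=\frac{\epsilon^2}\pi\int_{B_R}\frac{\rho(z')\,e^{2\re f(z')}}{z-z'}\,dz' .
\]
The Cauchy integral has norm at most $2R$ on bounded continuous functions, and $0\le\rho\le1$. For
small $\epsilon$ the right side is therefore a contraction of the unit ball. Its fixed point is
smooth in $B_R$ by elliptic regularity. The function $\bar\varphi_2$ is found in the same way. Then
put $\psi_1=u\bar\psi_2$ and $\varphi_1=v\bar\varphi_2$. QED

\sect{VII. \: FINAL REMARKS.}

The B\"acklund construction from the vacuum is complete for the boundary condition $|u|\to1$,
provided that all measures of full support are admitted. The absolute value of the degree is the
number of steps which separate the solution from the vacuum. Linear growth of the energy and its
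quantized slope are consequences of the boundary condition.

Two questions are not decided here. Proposition 11 realizes every configuration after a large
dilation, and we do not know whether every configuration is an exact zero set at every scale.
Proposition 12 solves the auxiliary equations (2.3) on arbitrary discs, and we have not determined
when they have solutions on the whole plane.

\sect{REFERENCES.}

\noindent
$^{1}$ K. Pohlmeyer, Commun. Math. Phys. {\bf 46}, 207 (1976). F. Lund and T. Regge, Phys. Rev. D
{\bf 14}, 1524 (1976).\\
$^{2}$ I. V. Barashenkov and D. E. Pelinovsky, Exact vortex solutions of the complex sine-Gordon
theory on the plane, Phys. Lett. B {\bf 436}, 117 (1998).\\
$^{3}$ P. Bracken, P. P. Goldstein and A. M. Grundland, Multivortex solutions of the Weierstrass
representation, arXiv:nlin/0111058.\\
$^{4}$ I. V. Barashenkov, V. S. Shchesnovich and R. Adams, Noncoaxial multivortices in the complex
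sine-Gordon theory on the plane, arXiv:nlin/0202018.\\
$^{5}$ H. Brezis, F. Merle and T. Rivi\`ere, Arch. Rational Mech. Anal. {\bf 126}, 35 (1994).
P. Mironescu, C. R. Acad. Sci. Paris S\'er. I {\bf 323}, 593 (1996).\\
$^{6}$ H. Chen, J. Wei, H. Yan and W. Yang, Finite potential energy for entire solutions of the planar
Ginzburg-Landau equation, arXiv:2607.17490. X. Lin, D. Yang, S. Yang, W. Yuan and Y. Zhang, A solution
of Problem 2.5 by Brezis on the planar Ginzburg-Landau equation, arXiv:2609.19020.\\
$^{7}$ Y. Liu and J. Wei, A complete classification of finite Morse index solutions to elliptic
sine-Gordon equation in the plane, arXiv:1806.06921.\\
$^{8}$ N. Olver and I. V. Barashenkov, Complex sine-Gordon-2: a new algorithm for multivortex solutions
on the plane, arXiv:nlin/0502048. S. Chen, C. Gui, Y. Liu, J. Yang and W. Yang, Symmetry breaking for
the complex sine-Gordon equation, arXiv:2606.14104.\\
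$^{9}$ V. E. Vekslerchik, `Universality' of the Ablowitz-Ladik hierarchy, arXiv:solv-int/9807005.\\
$^{10}$ M. Hisakado, Unitary matrix models and Painlev\'e III, arXiv:hep-th/9609214. L. Golinskii, Schur
flows and orthogonal polynomials on the unit circle, arXiv:math/0511269. B. Simon, Zeros of OPUC and
long time asymptotics of Schur and related flows, arXiv:math/0610987.\\
$^{11}$ P. A. Clarkson, Classical solutions of the degenerate fifth Painlev\'e equation,
arXiv:2301.01727.\\
$^{12}$ L. Modica, Comm. Pure Appl. Math. {\bf 38}, 679 (1985).\\
$^{13}$ J. B. Keller, Comm. Pure Appl. Math. {\bf 10}, 503 (1957). R. Osserman, Pacific J. Math.
{\bf 7}, 1641 (1957).\\
$^{14}$ B. Simon, Orthogonal Polynomials on the Unit Circle, Part 1 (American Mathematical Society,
Providence, 2005), Sections 1.5, 1.7 and 2.2.\\
$^{15}$ R. Jackiw and P. Rossi, Zero modes of the vortex-fermion system, Nucl. Phys. B {\bf 190}, 681
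(1981).\\
$^{16}$ F. Murat, Compacit\'e par compensation, Ann. Scuola Norm. Sup. Pisa (4) {\bf 5}, 489 (1978).
L. Tartar, Compensated compactness and applications to partial differential equations, Heriot-Watt
Symposium IV (Pitman, London, 1979).

\end{document}
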